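\documentclass[12pt]{amsart}

\usepackage{amsthm, amsmath, amsfonts, amssymb, hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\V}{\mathbb{V}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Vr}{\mathbb{V}^{\mathsf{R}}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\MA}{\mathsf{MA}}
\newcommand{\TA}{\mathsf{TA}}
\newcommand{\HA}{\mathsf{HA}}
\newcommand{\Clop}{\mathsf{Clop}}
\newcommand{\Sol}{\mathsf{Sol}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\up}{{\uparrow}}
\newcommand{\sup@}{}
\newcommand{\strict}{{\Uparrow}}

\title[Finitely presented modal and Heyting algebras]{Finitely presented modal and Heyting algebras are determined by their finite quotients}
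\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
We classify finitely presented modal algebras, and show that two of them are isomorphic as soon as they have the same finite quotients. The proof has three steps. We encode a presentation as a finite algebra for the lift of the Vietoris endofunctor to relations, bring it to a reduced form by allowing multiplicities, and recover the reduced form by counting valuations on finite Kripke frames. It follows that the isomorphism problem for modal algebras is EXPTIME-complete, although the existence of a homomorphism is undecidable. We also prove that finitely presented Heyting algebras are determined by their finite quotients, and that their isomorphism problem is decidable.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The Vietoris endofunctor $\V$ is a basic link between topology and modal logic. Its coalgebras on Stone spaces are dual to modal algebras \cite{Esa74,KKV04}, and modal algebras are the algebras for the endofunctor $\K$ that corresponds to $\V$ under Stone duality \cite{VV14}. One benefit of this point of view is that infinite modal algebras can be studied through finite data, by applying $\K$ one step at a time \cite{Abr88,Ghi95,BK07}.

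Abbadini, Bezhanishvili, and Carai \cite{ABC23} lifted $\V$ to an endofunctor $\Vr$ on compact Hausdorff spaces and closed relations, and computed its dual. Relations are what is needed to speak about presentations: a finite presentation of a modal algebra amounts to a relation $\V(Q)\to Q$ with $Q$ finite, that is, to a finite algebra for $\Vr$ (see Section~\ref{sec:systems}). The aim of this paper is to determine when two presentations define the same algebra.

There are three basic decision problems for finitely presented algebras. For modal algebras, the word problem is the global consequence problem of the logic $\mathsf K$, which is EXPTIME-complete \cite{CL94}. The problem of the existence of a homomorphism contains unification in $\mathsf K$. This was open for a long time (see \cite{WZ08}), and Pawlowski \cite{Paw26} has recently proved it undecidable. The third is the isomorphism problem, which asks whether two finitely axiomatized theories can be translated into each other by mutually inverse substitutions. To our knowledge, it has not been solved for modal algebras or for Heyting algebras. An isomorphism may send generators to terms of arbitrary depth, and for homomorphisms Pawlowski's theorem excludes any computable bound on this depth.

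We solve the isomorphism problem in both cases. Our main result is that \emph{two finitely presented modal algebras with the same finite quotients are isomorphic} (Theorem~\ref{t:main}). In logical terms, if two formulas are made globally true by the same number of valuations on every finite Kripke frame, then a bijection between these valuations is given by a single substitution, whose inverse is again a substitution. The proof gives a complete classification: isomorphism classes of finitely presented modal algebras correspond bijectively to those of certain finite objects, which we call reduced systems. From this we deduce that the isomorphism problem is EXPTIME-complete (Theorem~\ref{t:exptime}).

Two of our tools come from other areas. The reduction of Section~\ref{sec:reduced} is modeled on the amalgamations by which Williams \cite{Wil73} classified one-sided shifts of finite type. These were adapted to tree shifts in \cite{AB12}, and a related graph-theoretic view of modal unification appears in \cite{GM23}. In Section~\ref{sec:counting} we use Lov\'asz's method of gluing labeled graphs \cite{Lov67,Lov06}. General counting theorems only recover the profinite completion of a finitely generated algebra (see \cite{Reg22}), and in Williams' setting finite quotients do not determine the algebra (see Example~\ref{ex:shift}). The new ingredient is Proposition~\ref{p:separation}. It uses the semilattice structure of $\V(Q)$ to build finite frames that detect every state of a reduced system.

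In Section~\ref{sec:heyting} we extend the main result to reflexive modal algebras and, by a different argument, to Heyting algebras (Theorem~\ref{t:heyting}). As an application, we obtain that every nontrivial finitely presented Heyting algebra can be canceled from coproducts of finitely presented Heyting algebras.

\section{Finite algebras for \texorpdfstring{$\Vr$}{VR} and their solutions}\label{sec:systems}

We first fix notation. For a compact Hausdorff space $X$, we write $\V(X)$ for the space of all closed subsets of $X$ with the Vietoris topology. A continuous map $f$ acts on these spaces by direct image. If $Q$ is finite, then $\V(Q)$ is its powerset with the discrete topology.

\begin{definition}
A \emph{coalgebra} is a compact Hausdorff space $X$ with a continuous map $\xi\colon X\to\V(X)$. The elements of $\xi(x)$ are the \emph{successors} of $x$. A \emph{morphism} of coalgebras is a continuous map $h$ such that $h[\xi(x)]=\xi(h(x))$ for all $x$. A \emph{finite frame} is a finite coalgebra.
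\end{definition}

The clopen subsets of a coalgebra $X$ form a modal algebra $\Clop(X)$, where $\Box U=\{x\mid \xi(x)\subseteq U\}$. Let $\MA$ be the category of modal algebras.

\begin{theorem}[\cite{Esa74,KKV04}]\label{t:duality}
The functor $\Clop$ restricts to a dual equivalence between the coalgebras on Stone spaces and $\MA$. Under it, finite frames correspond to finite modal algebras.
\end{theorem}

For a modal formula $\varphi$ over a finite set of variables $P$, let $\langle P\mid\varphi\rangle$ be the modal algebra generated by $P$ subject to $\varphi=1$. Every finitely presented modal algebra has this form. Homomorphisms $\langle P\mid\varphi\rangle\to\Clop(X)$ are the clopen valuations of $P$ under which $\varphi$ holds at every point of $X$.

\begin{definition}
\hfill
\begin{enumerate}
\item A \emph{system} is a finite set $Q$ of \emph{states} together with a function $a\colon Q\times\V(Q)\to\N$. An \emph{isomorphism} from $(Q,a)$ to $(Q',b)$ is a bijection $g\colon Q\to Q'$ such that $a(q,S)=b(g(q),g[S])$ for all $q$ and $S$.
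\item A \emph{solution} of $a$ on a coalgebra $X$ is a pair of locally constant maps $f\colon X\to Q$ and $k\colon X\to\N$ such that
\[
k(x)<a\bigl(f(x),f[\xi(x)]\bigr)\quad\text{for all }x\in X.
\]
\end{enumerate}
\end{definition}

The map $x\mapsto f[\xi(x)]$ is locally constant since it equals $\V(f)\circ\xi$. Solutions can be composed with morphisms of coalgebras, so they form a contravariant set-valued functor $\Sol_a$. For a finite frame $G$ we have
\begin{equation}\label{eq:count}
|\Sol_a(G)|=\sum_{f\colon G\to Q}\ \prod_{x\in G}a\bigl(f(x),f[\xi(x)]\bigr).
\end{equation}

\begin{remark}
A system with values in $\{0,1\}$ is a relation $\rho\colon\V(Q)\to Q$, and so an algebra for the endofunctor $\Vr$ of \cite{ABC23}. In this case $k=0$, and a solution is a continuous map $f$ such that $f\subseteq\rho\circ\Vr(f)\circ\xi$.
\end{remark}

We say that $a$ \emph{presents} a modal algebra $A$ if $\Sol_a$ is naturally isomorphic to $\Hom(A,\Clop(-))$. By Theorem~\ref{t:duality} and the Yoneda lemma, $\Sol_a$ then determines $A$ up to isomorphism. In what follows, $[\,\Phi\,]$ is $1$ if the statement $\Phi$ holds and $0$ otherwise.

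\begin{proposition}\label{p:presents}
\hfill
\begin{enumerate}
\item Every finitely presented modal algebra is presented by a system with values in $\{0,1\}$.
\item Every system presents a finitely presented modal algebra.
\end{enumerate}
\end{proposition}

\begin{proof}
(1). Given $\langle P\mid\varphi\rangle$, let $\Sigma$ consist of $P$ and the subformulas of $\varphi$, with $\Diamond$ treated as an abbreviation. Let $Q$ be the set of those $q\subseteq\Sigma$ that contain $\varphi$ and respect the boolean connectives. Put $\|\psi\|=\{q\in Q\mid\psi\in q\}$ and
\begin{equation}\label{eq:types}
a(q,S)=\prod_{\Box\psi\in q}\bigl[S\subseteq\|\psi\|\bigr]\ \prod_{\Box\psi\in\Sigma\setminus q}\Bigl(1-\bigl[S\subseteq\|\psi\|\bigr]\Bigr).
\end{equation}
A clopen valuation under which $\varphi$ holds everywhere gives the solution $f(x)=\{\psi\in\Sigma\mid x\models\psi\}$. Conversely, a solution $f$ gives the valuation $p\mapsto f^{-1}\|p\|$, and induction on $\psi\in\Sigma$ shows that $x\models\psi$ iff $\psi\in f(x)$. These assignments are natural and mutually inverse.

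(2). Let $m\in\N$ bound the values of $a$. Take generators $e_{q,j}$ for $q\in Q$ and $j<m$, and put $e_q=\bigvee_j e_{q,j}$. Impose that the $e_{q,j}$ are pairwise disjoint with join $1$, and that
\[
e_{q,j}\wedge\Box\bigvee_{s\in S}e_s\wedge\bigwedge_{s\in S}\Diamond e_s=0\quad\text{whenever }a(q,S)\le j.
\]
A clopen valuation satisfying these relations is the same as a solution, with $e_{q,j}$ interpreted as the set where $(f,k)=(q,j)$.
\end{proof}

\section{Reduced systems}\label{sec:reduced}

In this section we remove the redundant states of a system. To recognize them, we expand $a(q,-)$ in the characteristic functions of the sets $\Box_B=\{S\in\V(Q)\mid S\subseteq B\}$.

\begin{definition}
For a system $(Q,a)$ and $B\subseteq Q$, let
\[
\hat a(q,B)=\sum_{B\subseteq S\subseteq Q}(-1)^{|S\setminus B|}\,a(q,S).
\]
The \emph{support} of $a$ is the set $\B_a$ of all $B\subseteq Q$ such that $\hat a(q,B)\neq0$ for some $q$.
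\end{definition}

\begin{lemma}\label{l:mobius}
Let $q\in Q$.
\begin{enumerate}
\item The numbers $\hat a(q,B)$ are the unique coefficients such that
\[
a(q,S)=\sum_{B\subseteq Q}\hat a(q,B)\,[S\subseteq B]\quad\text{for all }S\subseteq Q.
\]
\item For all $B,T\subseteq Q$ we have
\[
\sum_{B\subseteq S\subseteq Q}(-1)^{|S\setminus B|}\,a(q,S\cup T)=\hat a(q,B)\,[T\subseteq B].
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(1) is M\"obius inversion in the powerset of $Q$.

(2). By (1), the left-hand side equals
\[
\sum_{T\subseteq D\subseteq Q}\hat a(q,D)\sum_{B\subseteq S\subseteq D}(-1)^{|S\setminus B|},
\]
and the inner sum is $[D=B]$.
\end{proof}

\begin{definition}
A system $(Q,a)$ is \emph{reduced} if it satisfies the following conditions.
\begin{itemize}
\item[(R1)] For each $q\in Q$ there is $S\subseteq Q$ with $a(q,S)>0$.
\item[(R2)] For any two distinct states, some member of $\B_a$ contains exactly one of them.
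\end{itemize}
\end{definition}

\begin{proposition}\label{p:reduce}
For every system $a$ there is a reduced system $b$ such that $\Sol_a$ and $\Sol_b$ are naturally isomorphic.
\end{proposition}

\begin{proof}
We describe two operations that preserve $\Sol_a$ up to natural isomorphism. The first decreases the number of states if (R1) fails, and the second does so if (R2) fails. Iterating them therefore yields a reduced system.

\emph{Pruning.} Consider the sets $Q_0\subseteq Q$ such that each $q\in Q_0$ satisfies $a(q,S)>0$ for some $S\subseteq Q_0$. They are closed under unions, so we may take $Q_0$ to be the largest one. If $(f,k)$ is a solution, then the image of $f$ is such a set. Thus, the restriction of $a$ to $Q_0\times\V(Q_0)$ has the same solutions as $a$.

\emph{Merging.} Let $\pi\colon Q\to Q'$ be the quotient map that identifies two states when they belong to the same members of $\B_a$. Each $B\in\B_a$ is a union of fibers of $\pi$, so $a(q,S)=a(q,\pi^{-1}\pi[S])$ by Lemma~\ref{l:mobius}(1). Define
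\[
a'(q',S')=\sum_{\pi(q)=q'}a(q,\pi^{-1}[S']),
\]
and for all $q'$ and $S'$ fix a bijection
\[
\beta_{q',S'}\colon\{(q,j)\mid \pi(q)=q',\ j<a(q,\pi^{-1}[S'])\}\to\{j\mid j<a'(q',S')\}.
\]
Given a locally constant $f'\colon X\to Q'$, let $\beta_x$ be the bijection with index $(f'(x),f'[\xi(x)])$. This index is locally constant in $x$.

A locally constant pair $(f,k)$ with $\pi\circ f=f'$ is a solution of $a$ iff $(f(x),k(x))$ lies in the domain of $\beta_x$ for all $x$. A locally constant pair $(f',k')$ is a solution of $a'$ iff $k'(x)$ lies in the codomain of $\beta_x$ for all $x$. Therefore, setting $f'=\pi\circ f$ and $k'(x)=\beta_x(f(x),k(x))$ gives a bijection $\Sol_a(X)\to\Sol_{a'}(X)$. It is natural because, for a morphism $h\colon Y\to X$, the bijection that $f'\circ h$ attaches to $y$ is $\beta_{h(y)}$.
\end{proof}

\begin{example}
For the free modal algebra on $n$ generators, Proposition~\ref{p:presents} gives the system with $2^n$ states and constant value $1$. Its support is $\{Q\}$, so merging produces the system with one state and constant value $2^n$. This is why we allow multiplicities.
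\end{example}

\section{Recovering a reduced system from finite frames}\label{sec:counting}

In this section we show that the numbers \eqref{eq:count} determine a reduced system. We require the following standard facts.

\begin{lemma}\label{l:span}
\hfill
\begin{enumerate}
\item Let $Y$ be a finite set and let $M\subseteq\mathbb Q^Y$ contain $1$, be closed under products, and separate the points of $Y$. Then $M$ spans $\mathbb Q^Y$.
\item Distinct homomorphisms from a monoid to the multiplicative monoid of $\mathbb Q$ are linearly independent.
\end{enumerate}
\end{lemma}

\begin{proof}
(1). The span of $M$ is closed under products. For $y\ne z$ it contains a function that is $1$ at $y$ and $0$ at $z$. Multiplying these over all $z\neq y$ gives the characteristic function of $\{y\}$.

(2). Apply (1) to a finite set $Y$ of homomorphisms, with $M$ the set of evaluations at the elements of the monoid.
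\end{proof}

\begin{definition}
Let $I$ be a finite set, whose elements we call \emph{inputs}. An \emph{$I$-frame} $H$ consists of a finite set $H^\circ$ of \emph{inner points}, disjoint from $I$, and a set of successors $\xi(x)\subseteq I\cup H^\circ$ for each $x\in H^\circ$. For a system $(Q,a)$ and a map $r\colon I\to Q$, let
\[
\chi_r(H)=\sum_{f}\ \prod_{x\in H^\circ}a\bigl(f(x),f[\xi(x)]\bigr),
\]
where $f$ ranges over the maps $I\cup H^\circ\to Q$ that extend $r$.
\end{definition}

Two $I$-frames are glued by taking the disjoint union of their inner points and keeping the inputs in common. This turns the isomorphism classes of $I$-frames into a monoid, whose unit has no inner points. Each $\chi_r$ is a homomorphism from this monoid to the multiplicative monoid of $\mathbb Q$.

We will use the states themselves as inputs, together with one more input $*$. For $y\in Q$, let $\varepsilon_y=\chi_r$, where $r\colon Q\cup\{*\}\to Q$ is the identity on $Q$ and sends $*$ to $y$.

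\begin{proposition}\label{p:separation}
If $(Q,a)$ satisfies {\rm(R2)}, then the homomorphisms $\varepsilon_y$ with $y\in Q$ are pairwise distinct.
\end{proposition}

\begin{proof}
Write $\B$ for $\B_a$. By (R2) and Lemma~\ref{l:span}(1), the characteristic functions of the sets $\bigcap\mathcal N$ with $\mathcal N\subseteq\B$ span $\mathbb Q^Q$, where $\bigcap\varnothing=Q$. For $C\in\B$ the function $\hat a(-,C)$ is nonzero, so it is not orthogonal to all of them. Choose $\mathcal N_C\subseteq\B$ such that
\[
c_C=\sum_{q\in\bigcap\mathcal N_C}\hat a(q,C)\neq0.
\]

Fix $B_0\in\B$. Let $\mathbf S=(S_B)_{B\in\B}$ range over the families with $B\subseteq S_B\subseteq Q$ for all $B$. We define a $(Q\cup\{*\})$-frame $H_{\mathbf S}$ with one inner point $x_B$ for each $B\in\B$. The successors of $x_B$ are
\begin{itemize}
\item the inputs in $S_B$,
\item the inner points $x_C$ such that $B\in\mathcal N_C$, and
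\item the input $*$, provided that $B=B_0$.
\end{itemize}
Fix $y\in Q$. For $u\colon\B\to Q$, let $T_B(u)$ consist of the states $u(C)$ with $B\in\mathcal N_C$, together with $y$ if $B=B_0$. This set does not depend on $\mathbf S$, and
\[
\varepsilon_y(H_{\mathbf S})=\sum_{u\colon\B\to Q}\ \prod_{B\in\B}a\bigl(u(B),S_B\cup T_B(u)\bigr).
\]
Applying Lemma~\ref{l:mobius}(2) in each factor, we obtain
\[
\sum_{\mathbf S}(-1)^{\sum_B|S_B\setminus B|}\,\varepsilon_y(H_{\mathbf S})
=\sum_{u\colon\B\to Q}\ \prod_{B\in\B}\hat a(u(B),B)\,[T_B(u)\subseteq B].
\]
The inclusions $T_B(u)\subseteq B$ hold for all $B$ iff $y\in B_0$ and $u(C)\in\bigcap\mathcal N_C$ for all $C$. The sum over $u$ therefore factors, and the right-hand side equals
\[
[y\in B_0]\prod_{C\in\B}c_C .
\]
The product is nonzero, so $\varepsilon_y$ determines whether $y\in B_0$. Since $B_0\in\B$ was arbitrary, $\varepsilon_y$ determines $y$ by (R2).
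\end{proof}

\begin{theorem}\label{t:counting}
Let $(Q,a)$ and $(Q',b)$ be reduced systems. If $|\Sol_a(G)|=|\Sol_b(G)|$ for every finite frame $G$, then the two systems are isomorphic.
\end{theorem}

\begin{proof}
We write $\chi$ and $\chi'$ for the homomorphisms defined from $a$ and $b$, respectively. By (R1), for each $q\in Q$ we can choose $S_q\subseteq Q$ with $a(q,S_q)>0$. A $Q$-frame $H$ becomes a finite frame once each input $q$ is given the set of successors $S_q$. We apply the hypothesis to this frame and sort the terms of \eqref{eq:count} by the restriction of $f$ to $Q$. This gives
\[
\sum_{r\colon Q\to Q}w(r)\,\chi_r(H)=\sum_{r\colon Q\to Q'}w'(r)\,\chi'_r(H),
\]
where $w(r)=\prod_{q\in Q}a(r(q),r[S_q])$ and $w'(r)=\prod_{q\in Q}b(r(q),r[S_q])$ do not depend on $H$. We have $w\ge0$ and $w(\id)>0$. Thus, after collecting equal homomorphisms, $\chi_{\id}$ has a positive coefficient on the left. By Lemma~\ref{l:span}(2), it also occurs on the right. So there is $g\colon Q\to Q'$ such that
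\begin{equation}\label{eq:g}
\chi_{\id}(H)=\chi'_g(H)\quad\text{for every $Q$-frame }H.
\end{equation}

We show that $g$ is an isomorphism. For $y'\in Q'$, let $\varepsilon'_{y'}=\chi'_r$, where $r\colon Q\cup\{*\}\to Q'$ extends $g$ and sends $*$ to $y'$. Let $H$ be a $(Q\cup\{*\})$-frame. There are two ways of turning $H$ into a $Q$-frame.

First, we may identify $*$ with an input $q\in Q$. Then \eqref{eq:g} gives $\varepsilon_q(H)=\varepsilon'_{g(q)}(H)$. Since $H$ is arbitrary, $\varepsilon_q=\varepsilon'_{g(q)}$. Hence $g$ is injective by Proposition~\ref{p:separation}, and so $|Q|\le|Q'|$. Exchanging the roles of the two systems gives $|Q'|\le|Q|$. Consequently, $g$ is a bijection.

Second, we may make $*$ an inner point whose set of successors is a given $S\subseteq Q$. Then \eqref{eq:g} gives
\[
\sum_{q\in Q}a(q,S)\,\varepsilon_q(H)=\sum_{y'\in Q'}b(y',g[S])\,\varepsilon'_{y'}(H)=\sum_{q\in Q}b(g(q),g[S])\,\varepsilon_q(H).
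\]
The $\varepsilon_q$ are linearly independent by Proposition~\ref{p:separation} and Lemma~\ref{l:span}(2). Therefore, $a(q,S)=b(g(q),g[S])$ for all $q$ and $S$.
\end{proof}

\section{The isomorphism problem for \texorpdfstring{$\MA$}{MA}}

In this section we combine the previous results to classify finitely presented modal algebras. Two algebras \emph{have the same finite quotients} if every finite homomorphic image of either is also a homomorphic image of the other. The next lemma is well known, and its counting argument goes back to \cite{Lov67}.

\begin{lemma}\label{l:quotients}
Two finitely generated algebras $A$ and $B$ in a variety have the same finite quotients iff $|\Hom(A,F)|=|\Hom(B,F)|$ for every finite $F$ in the variety.
\end{lemma}

\begin{proof}
Suppose they have the same finite quotients. Let $A_F$ be the image of $A$ in the finite algebra $F^{\Hom(A,F)}$, and define $B_F$ likewise. Every homomorphism from $A$ to a power of $F$ factors through $A_F$. Since $B_F$ is a quotient of $A$ and embeds in a power of $F$, it is a quotient of $A_F$. By symmetry and finiteness, $A_F\cong B_F$. Thus,
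\[
|\Hom(A,F)|=|\Hom(A_F,F)|=|\Hom(B_F,F)|=|\Hom(B,F)|.
\]

Conversely, $|\Hom(A,F)|$ is the sum, over the subalgebras $F'$ of $F$, of the numbers of surjections $A\to F'$. By induction on $|F|$, the algebras $A$ and $B$ have equally many surjections onto $F$.
\end{proof}

By Propositions~\ref{p:presents} and \ref{p:reduce}, every finitely presented modal algebra is presented by a reduced system. We can now prove our main result.

\begin{theorem}\label{t:main}
Let $A$ and $B$ be finitely presented modal algebras, presented by reduced systems $a$ and $b$. The following are equivalent:
\begin{enumerate}
\item $A\cong B$,
\item $A$ and $B$ have the same finite quotients,
\item $|\Hom(A,F)|=|\Hom(B,F)|$ for every finite modal algebra $F$,
\item $a$ and $b$ are isomorphic.
\end{enumerate}
Consequently, isomorphism classes of finitely presented modal algebras correspond bijectively to isomorphism classes of reduced systems.
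\end{theorem}

\begin{proof}
(1) $\Rightarrow$ (2) is clear, and (2) $\Rightarrow$ (3) follows from Lemma~\ref{l:quotients}.

(3) $\Rightarrow$ (4). For a finite frame $G$ we have $|\Sol_a(G)|=|\Hom(A,\Clop(G))|$, and likewise for $b$. Thus, Theorem~\ref{t:counting} applies.

(4) $\Rightarrow$ (1). The functors $\Sol_a$ and $\Sol_b$ are naturally isomorphic, and they determine $A$ and $B$.

The last statement now follows from Proposition~\ref{p:presents}(2).
\end{proof}

\begin{theorem}\label{t:exptime}
Deciding whether $\langle P\mid\varphi\rangle\cong\langle P'\mid\varphi'\rangle$ is {\rm EXPTIME}-complete.
\end{theorem}

\begin{proof}
The algebra $\langle P\mid\varphi\rangle$ is nontrivial iff $\varphi$ holds throughout some nonempty Kripke model. This problem is EXPTIME-hard \cite{CL94}, which gives the lower bound.

For the upper bound, let $n$ be the size of the input. We store a system as the table of the numbers $\hat a(q,B)$ with $B\in\B_a$. The system \eqref{eq:types} has at most $2^n$ states. Expanding the product writes $a(q,S)$ as a sum of at most $2^n$ terms $\pm[S\subseteq B]$, where $B$ is an intersection of sets $\|\psi\|$ with $\psi\in\Sigma$. There are at most $2^n$ such intersections. By Lemma~\ref{l:mobius}(1), the table is computable in time $2^{O(n)}$.

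We prune by the usual elimination of types \cite{Pra79}. Starting from $Q_0=Q$, we repeatedly delete any $q$ such that $a(q,S)=0$ for $S=Q_0\cap\bigcap_{\Box\psi\in q}\|\psi\|$. This is correct since, by \eqref{eq:types}, if $a(q,-)$ is positive on some subset of $Q_0$, then it is positive on this one. In the table we then keep the rows in $Q_0$, replace each $B$ by $B\cap Q_0$, and add up the entries that acquire the same index.

Merging preserves (R1), and in the notation of Proposition~\ref{p:reduce} it replaces the table by
\[
\widehat{a'}(q',\pi[B])=\sum_{\pi(q)=q'}\hat a(q,B)\qquad(B\in\B_a),
\]
all other entries being $0$. Neither operation increases the dimensions of the table or the sum of the absolute values of its entries. At most $2^n$ mergings are needed, so we reach reduced systems in time $2^{O(n)}$.

Finally, encode a system as the complete bipartite graph with parts $Q$ and $\B_a$, in which the edge $(q,B)$ has color $([q\in B],\hat a(q,B))$. Two systems are isomorphic iff these graphs are, with parts and colors preserved. This reduces to an instance of graph isomorphism of size $2^{O(n)}$. Graph isomorphism on $m$ vertices is decidable in time $\exp((\log m)^{O(1)})$ \cite{Bab16}, so our instance takes time $2^{n^{O(1)}}$. Theorem~\ref{t:main} completes the proof.
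\end{proof}

The next example shows that Theorem~\ref{t:main} fails if every point is required to have exactly one successor.

\begin{example}\label{ex:shift}
Let $\mathsf D$ be the variety of modal algebras satisfying $\Box x=\Diamond x$. Its dual spaces are Stone spaces with a continuous self-map. Let $M$ be a square matrix over $\N$ with no zero row or column, and let $A_M\in\mathsf D$ be the dual of the shift on the one-sided infinite paths in the graph with $M(q,s)$ edges from $q$ to $s$. The algebra $A_M$ is finitely presented in $\mathsf D$. For a finite set $G$ with a self-map $\sigma$ we have
\[
|\Hom(A_M,\Clop(G))|=\sum_f\prod_{x\in G}M\bigl(f(x),f(\sigma x)\bigr).
\]
Consider
\[
M_1=(6)\qquad\text{and}\qquad M_2=\begin{pmatrix}1&2&3\\4&2&0\\1&2&3\end{pmatrix}.
\]
All column sums are $6$, so each nonperiodic point of $G$ contributes the factor $6$. A cycle of length $\ell$ contributes the trace of $M_i^\ell$. This trace is $6^\ell$, because $M_2$ has trace $6$ and all entries of $M_2^2$ equal $12$. Both counts are therefore $6^{|G|}$. By Lemma~\ref{l:quotients}, $A_{M_1}$ and $A_{M_2}$ have the same finite quotients.

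Williams' theorem (\cite{Wil73}; see \cite[Sec.~2.1]{Kit98}) states that two such shifts are conjugate iff merging states with equal columns, for as long as possible, leads to the same matrix up to a permutation of the states. The columns of $M_2$ are distinct, so $A_{M_1}\not\cong A_{M_2}$. Both algebras are residually finite, since periodic paths are dense. Thus, in Theorem~\ref{t:main}, finite presentability cannot be weakened to finite generation together with residual finiteness.
\end{example}

\section{Extending the result to \texorpdfstring{$\TA$}{TA} and \texorpdfstring{$\HA$}{HA}}\label{sec:heyting}

In this section we treat the variety $\TA$ of modal algebras satisfying $\Box x\le x$ and the variety $\HA$ of Heyting algebras. Finite presentability is understood relative to the variety. The first case reduces to Theorem~\ref{t:main}.

\begin{corollary}\label{c:T}
Finitely presented algebras in $\TA$ with the same finite quotients are isomorphic, and the isomorphism problem for $\TA$ is decidable.
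\end{corollary}

\begin{proof}
For $D\in\MA$, let $D^r\in\TA$ be the boolean algebra $D$ with the operator $x\mapsto x\wedge\Box x$. Given a presentation of $A\in\TA$, let $A^\circ\in\MA$ be presented by the formula in which this operator replaces $\Box$. Then $\Hom(A^\circ,D)\cong\Hom(A,D^r)$ naturally in $D$.

If $A$ and $B$ have the same finite quotients, then $A^\circ\cong B^\circ$ by Lemma~\ref{l:quotients} and Theorem~\ref{t:main}. If $A^\circ\cong B^\circ$, then $A\cong B$ by the Yoneda lemma, since $D^r=D$ for $D\in\TA$. Thus, the three conditions are equivalent, and $A^\circ\cong B^\circ$ is decidable by Theorem~\ref{t:exptime}.
\end{proof}

We turn to Heyting algebras. Let $A\in\HA$ be presented by a finite set of variables $P$ and an intuitionistic formula $\varphi$ over $P$. A \emph{$\varphi$-model} is a finite poset with an assignment of upsets to $P$ under which $\varphi$ holds everywhere. By the finite model property of intuitionistic logic, a formula equals $1$ in $A$ iff it holds in all $\varphi$-models.

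Let $\Sigma$ consist of $P$ and the subformulas of $\varphi$. For a point $x$, let $t(x)$ be the set of formulas of $\Sigma$ true at $x$. For an upset $U$, let $t(U)=\bigcap_{x\in U}t(x)$, so that $t(\varnothing)=\Sigma$. We write $\up x=\{y\mid y\ge x\}$ and $\strict x=\{y\mid y>x\}$.

For $l\subseteq\Sigma$ and $c\subseteq l\cap P$, define $l\cdot c\subseteq\Sigma$ by recursion. A variable belongs to $l\cdot c$ iff it belongs to $c$. The connectives $\bot,\top,\wedge,\vee$ are evaluated classically. An implication $\alpha\to\beta$ belongs to $l\cdot c$ iff it belongs to $l$ and either $\alpha\notin l\cdot c$ or $\beta\in l\cdot c$. Induction on formulas shows that
\begin{equation}\label{eq:root}
t(x)=t(U)\cdot(t(x)\cap P)\quad\text{if $U=\strict x$ or $U=\up x$.}
\end{equation}
We put $E(l)=\{l\cdot c\mid c\subseteq l\cap P,\ \varphi\in l\cdot c\}$.

Let $A'$ be a second Heyting algebra, presented by $P'$ and $\varphi'$, and use primes for the corresponding notions. We order pairs $\lambda=(\lambda_1,\lambda_2)$ with $\lambda_1\subseteq\Sigma$ and $\lambda_2\subseteq\Sigma'$ by componentwise inclusion.

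\begin{definition}
A \emph{matching} of the two presentations is a set $\Lambda$ of such pairs that contains $(\Sigma,\Sigma')$ and is closed under meets, together with subsets $\Gamma_\lambda\subseteq\Lambda$ for $\lambda\in\Lambda$, such that:
\begin{itemize}
\item[(M1)] $\Gamma_\lambda$ is the graph of a bijection $E(\lambda_1)\to E'(\lambda_2)$,
\item[(M2)] $\mu\in\Gamma_\lambda$ implies $\mu\le\lambda$ and $\mu\in\Gamma_\mu$.
\end{itemize}
\end{definition}

\begin{lemma}\label{l:matching exists}
If $A$ and $A'$ have the same finite quotients, then there is a matching.
\end{lemma}

\begin{proof}
Let $W$ be the upset on which $\varphi$ holds in the universal intuitionistic model over $P$. We use the following standard properties (see \cite{Bel86} and \cite[Sec.~8.7]{CZ97}).
\begin{enumerate}
\item $W$ is the union of the finite upsets $W_k$ consisting of its points of depth at most $k$.
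\item Up to isomorphism, the finite quotients of $A$ are the algebras of upsets of the finite upsets of $W$.
\item For a finite upset $U$ of $W$, let $N(U)=\{x\in W\mid \up x=U\cup\{x\}\}$. If $c\subseteq t(U)\cap P$ and $\varphi\in t(U)\cdot c$, then exactly one $x\in N(U)$ satisfies $t(x)\cap P=c$.
\end{enumerate}
Observe that $N(U)$ contains the least element of $U$ if there is one. By (3) and \eqref{eq:root}, $t$ is a bijection from $N(U)$ to $E(t(U))$.

By (2) and the hypothesis, $W_k$ is isomorphic to an upset of $W'$, which must lie in $W'_k$. By symmetry and finiteness, $W_k\cong W'_k$. Isomorphisms preserve depth, so K\"onig's lemma yields an order-isomorphism $g\colon W\to W'$.

Say that a finite upset $U$ \emph{realizes} the pair $(t(U),t'(g[U]))$, and let $\Lambda$ be the set of realized pairs. It contains $(\Sigma,\Sigma')$ and is closed under meets, because finite upsets are closed under finite unions. For $\lambda\in\Lambda$ choose $U_\lambda$ realizing $\lambda$, and choose it of the form $\up y$ whenever this is possible. Put
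\[
\Gamma_\lambda=\{(t(x),t'(g(x)))\mid x\in N(U_\lambda)\}.
\]
Since $g$ maps $N(U_\lambda)$ onto $N'(g[U_\lambda])$, condition (M1) holds. If $\mu\in\Gamma_\lambda$, then $\mu$ is realized by some $\up x\supseteq U_\lambda$. Hence $\mu\in\Lambda$ and $\mu\le\lambda$. Moreover, $U_\mu=\up y$ for some $y$, and $y\in N(U_\mu)$ shows that $\mu\in\Gamma_\mu$.
\end{proof}

The isomorphism $g$ above need not be given by formulas. The next lemma uses the matching to construct one that is. Its proof employs bounded bisimulations, as in \cite{Ghi99}.

\begin{lemma}\label{l:matching suffices}
If there is a matching, then $A\cong A'$.
\end{lemma}

\begin{proof}
On each $\varphi$-model we define a map $\theta$ into $\Lambda$ by recursion from the top. Given $x$, let $\lambda=\bigwedge_{y>x}\theta(y)$, and let $\theta(x)$ be the member of $\Gamma_\lambda$ with first component $t(x)$. This is well defined by (M1), since inductively $\lambda_1=t(\strict x)$, and so $t(x)\in E(\lambda_1)$ by \eqref{eq:root}. By (M2), $\theta$ is order preserving.

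Declare $p'\in P'$ true at $x$ iff $p'\in\theta(x)_2$. By \eqref{eq:root} and induction from the top, $t'(x)=\theta(x)_2$. We thus obtain a $\varphi'$-model on the same poset. The symmetric construction, applied to this $\varphi'$-model, produces the same map $\theta$ and hence the original $\varphi$-model. So the two constructions are mutually inverse. It remains to show that they are given by substitutions.

Write $x\sim_n\tilde x$ if two points, possibly of different $\varphi$-models, satisfy the same formulas over $P$ of implication depth at most $n$. Up to equivalence there are finitely many such formulas. For a point $y$, let $\alpha^n_y$ be the conjunction of those true at $y$, and $\beta^n_y$ the disjunction of those false at $y$. Then $x$ refutes $\alpha^n_y\to\beta^n_y$ iff some point of $\up x$ is $\sim_n$-equivalent to $y$. Consequently,
\begin{equation}\label{eq:bf}
\text{if $x\sim_{n+1}\tilde x$ and $y\ge x$, then $y\sim_n\tilde y$ for some $\tilde y\ge\tilde x$.}
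\end{equation}
Let $d$ be the implication depth of $\varphi$. For $\lambda\in\Lambda$, let $h(\lambda)$ be the largest number of elements of a chain in $\Lambda$ lying strictly above $\lambda$.

\begin{claim}\label{claim}
If $h(\theta(x))<k$ and $x\sim_{d+3k}\tilde x$, then $\theta(x)=\theta(\tilde x)$.
\end{claim}

\begin{proof}[Proof of claim]
The case $k=0$ is vacuous. Assume the claim for $k$ and put $n=d+3k$. Suppose that $\lambda=\theta(x)$ satisfies $h(\lambda)\le k$ and that $x\sim_{n+3}\tilde x$. The inductive hypothesis gives:
\begin{equation}\label{eq:ih}
\text{if $u\sim_n\tilde u$ and $\theta(u)>\lambda$ or $\theta(\tilde u)>\lambda$, then $\theta(u)=\theta(\tilde u)$.}
\end{equation}
We prove by induction from the top on $\tilde y\ge\tilde x$ that $\theta(\tilde y)=\theta(y)$ for every $y\ge x$ with $y\sim_{n+2}\tilde y$. The claim is the case $\tilde y=\tilde x$ and $y=x$. By \eqref{eq:bf}, each $\tilde y\geq\tilde x$ has such a partner $y$, so the statement also gives $\theta(\tilde y)\ge\lambda$.

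If $\theta(y)>\lambda$, then \eqref{eq:ih} applies. Suppose that $\theta(y)=\lambda$. Then $t(\tilde y)=t(y)=\lambda_1$, and inductively $\theta\ge\lambda$ on $\strict\tilde y$. If $\theta$ takes the value $\lambda$ on $\strict\tilde y$, then $\theta(\tilde y)$ is the member of $\Gamma_\lambda$ with first component $\lambda_1$. This member is $\lambda$ by (M2), as required.

We are left with the case where $\theta>\lambda$ on $\strict\tilde y$. Let $z\ge y$ be maximal with $\theta(z)=\lambda$, so that $\theta>\lambda$ on $\strict z$. By \eqref{eq:bf}, $z\sim_{n+1}\tilde z$ for some $\tilde z\ge\tilde y$. By \eqref{eq:ih}, $\theta(\tilde z)$ is not strictly above $\lambda$, and hence $\tilde z=\tilde y$. Now \eqref{eq:bf} and \eqref{eq:ih} show that $\theta$ takes the same values strictly above $\lambda$ on $\up z$ and on $\up\tilde y$. These are exactly its values on $\strict z$ and on $\strict\tilde y$, respectively. Since also $t(z)=\lambda_1=t(\tilde y)$, the definition of $\theta$ yields $\theta(\tilde y)=\theta(z)=\lambda$.
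\end{proof}

Let $m=d+3|\Lambda|$. By Claim~\ref{claim}, $\theta$ is invariant under $\sim_m$. For $p'\in P'$, let $\sigma(p')$ be the conjunction of the formulas $\alpha^m_y\to\beta^m_y$, where $y$ ranges over the points of $\varphi$-models with $p'\notin\theta(y)_2$. Up to equivalence, this conjunction is finite. Since $\theta$ is order preserving, $\sigma(p')$ holds at a point $x$ of a $\varphi$-model iff $p'\in\theta(x)_2$.

Define $\tau(p)$ for $p\in P$ symmetrically. Then $\sigma(\varphi')$ and $\sigma(\tau(p))\leftrightarrow p$ hold in all $\varphi$-models, while $\tau(\varphi)$ and $\tau(\sigma(p'))\leftrightarrow p'$ hold in all $\varphi'$-models. Thus, $\sigma$ and $\tau$ induce mutually inverse homomorphisms between $A'$ and $A$.
\end{proof}

\begin{theorem}\label{t:heyting}
Finitely presented Heyting algebras with the same finite quotients are isomorphic. The isomorphism problem for $\HA$ is decidable, and belongs to {\rm NEXPTIME}.
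\end{theorem}

\begin{proof}
By Lemmas~\ref{l:matching exists} and \ref{l:matching suffices}, being isomorphic, having the same finite quotients, and admitting a matching are equivalent. A matching has exponential size and can be verified in exponential time.
\end{proof}

We finish with some algebraic consequences. Coproducts are denoted by $+$.

\begin{corollary}
Let $A,B,C$ be finitely presented in one of the varieties $\MA$, $\TA$, $\HA$.
\begin{enumerate}
\item $A$ is free on $n$ generators iff $|\Hom(A,F)|=|F|^n$ for every finite $F$ in the variety.
\item If $A+A\cong B+B$, then $A\cong B$.
\item If $A+C\cong B+C$ and $C$ has a homomorphism to every finite algebra of the variety, then $A\cong B$. The condition on $C$ holds if $C$ is free or is a nontrivial Heyting algebra.
\end{enumerate}
\end{corollary}

\begin{proof}
By Lemma~\ref{l:quotients}, Theorem~\ref{t:main}, Corollary~\ref{c:T}, and Theorem~\ref{t:heyting}, the numbers $|\Hom(A,F)|$ determine $A$. This gives (1). These numbers are multiplicative with respect to coproducts, which gives (2) and the first part of (3). Finally, a nontrivial Heyting algebra maps onto the two-element one, and hence maps to every Heyting algebra.
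\end{proof}

\begin{remark}
A feature of closed relations emphasized in \cite{ABC23} is that they have converses. We do not know whether Theorem~\ref{t:main} holds for tense algebras, in which the converse relation has its own modal operator. The proof of Theorem~\ref{t:counting} uses that new predecessors can be attached to a point without changing the condition imposed at that point, and this fails in the presence of converses.
\end{remark}

\end{document}
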